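\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Zener Tunneling Frequencies of Multiband Superlattices in Weak Static Electric Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, to all orders in the interband dipole couplings, the exponentially small splitting between the Stark ladders of two neighboring minibands in a tight binding superlattice with any number of bands. In weak fields the splitting is given by products of Bessel functions read off from the complex band structure, with a relative error that is generically $O(\ln\ell/\ell)$ at the $\ell$th resonance. For two bands this proves the lowest order formula of Hone and Zhao at any coupling strength, provided that the resonant field is shifted. With more bands that formula can be too small by an exponentially large factor, even when the other bands are remote and off resonance, and we give the criterion for its validity. A third band can also make the tunneling vanish exactly.
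\end{abstract}

\maketitle

A uniform static field $E$ turns each band of a crystal of period $d$ into a Stark ladder, a set of localized levels spaced by the Bloch frequency $\omega_B=eEd$ (we set $\hbar=1$). It also allows an electron to pass from one band to another, as Zener~\cite{zener} showed in 1934. Semiconductor superlattices~\cite{esaki}, with their long periods and narrow minibands, have made both effects accessible to experiment~\cite{gkk,rosam}. When the field lines up the rungs of two ladders, Zener tunneling becomes a coherent oscillation between the minibands. Its frequency, and that of the accompanying radiation, is the splitting $\Omega$ of the ladders at their avoided crossing.

Much of the theory rests on the two-band model of Fukuyama, Bari and Fogedby~\cite{fbf}. Following numerical work by Rotvig, Jauho and Smith (RJS)~\cite{rjs}, Hone and Zhao~\cite{hz} found that for minibands of widths $W_a$ and $W_b$, whose centers differ by $\ell\omega_B$,
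\begin{equation}
\Omega\approx 2\omega_B\,\bigl|(R/d)\,J_\ell(\alpha)\bigr|,\qquad \alpha=(W_a+W_b)/2\omega_B,
\label{HZ}
\end{equation}
where $eR$ is the interband dipole moment. This is the first term of an expansion in $R/d$, a ratio which does not decrease with the field. They left the size of the remainder open, and they argued that the other minibands can be dropped when these are far away in energy. Both points are delicate. For separated bands $\alpha<\ell$, so that (\ref{HZ}) is exponentially small in $\ell$, and a correction which is merely of higher order in the field could swamp it. The formula has since been tested numerically at low order resonances~\cite{plotz}. The two-band model is equivalent to a sinusoidally driven two-level system, for which solutions in terms of Heun functions~\cite{heun} and a hidden symmetry~\cite{kohler} are now known. As far as we know, this work neither bounds the relative error of (\ref{HZ}) at high order resonances nor gives the splitting when further bands are present.

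Weak fields are an adiabatic limit, and there is a large literature on adiabatic transitions through complex level crossings~\cite{dykhne,jkp}. For several levels, Hwang and Pechukas~\cite{hp} and Wilkinson and Morgan~\cite{wm} described transitions that proceed through a sequence of branch points. Joye~\cite{joye} proved such formulas under a global hypothesis on paths in the complex plane, which he verified for systems with narrowly avoided real crossings. In these treatments the Hamiltonian is held fixed as the motion is slowed. In a superlattice the coupling $eER$ vanishes with the field, so the branch points merge in pairs and the usual prefactors do not apply. Such merging has been analyzed near real crossings of two levels~\cite{wz}, but here it occurs far from the real axis. Our aims are (i) to obtain the weak field splitting between neighboring minibands, with its prefactor and an error bound, for any number of bands and any strength of the dipoles, and (ii) to decide from it when the two-band formula holds and when the tunneling disappears.

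We take the $N$-band form of the standard Hamiltonian,
\begin{align}
{\cal H}=\sum_j\Bigl\{&\sum_m\Bigl[(\Delta_m+j\omega_B)f^\dagger_{m,j}f_{m,j}
+\frac{B_m}{2}\bigl(f^\dagger_{m,j+1}f_{m,j}+{\rm h.c.}\bigr)\Bigr]\nonumber\\
&+\omega_B\sum_{m\ne n}v_{mn}f^\dagger_{m,j}f_{n,j}\Bigr\},
\label{HAM}
\end{align}
for a single electron. Here $j$ labels sites, $m$ and $n$ label bands, and $v_{mn}=R_{mn}/d$ is real and symmetric. The model of Ref.~\onlinecite{hz} has $N=2$, $B_a=-W_a/2$ and $B_b=W_b/2$. In the variable $x=\cos kd$ the zero field bands are straight lines,
\begin{equation}
\epsilon_m(x)=\Delta_m+B_mx .
\end{equation}
We assume that the bands are separated, $\epsilon_1<\epsilon_2<\dots<\epsilon_N$ for $|x|\le1$, and that the $B_m$ are not all equal. Two lines of different slope then cross at a point $x_{mn}$ with $|x_{mn}|>1$, which corresponds to a complex wave vector. We assume also that different pairs cross at different points, as is generically true. For each pair we write
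\begin{gather}
\delta_{mn}=|\Delta_m-\Delta_n|/\omega_B,\qquad \alpha_{mn}=|B_m-B_n|/\omega_B,\qquad
\sigma_{mn}=\omega_B(\delta_{mn}^2-\alpha_{mn}^2)^{1/2},\nonumber\\
J_{mn}=J_{\delta_{mn}}(\alpha_{mn}),\qquad Y_{mn}=Y_{\delta_{mn}}(\alpha_{mn}),
\end{gather}
where $J$ and $Y$ are the Bessel functions of the first and second kinds.

Consider two neighboring bands, $a$ and $b=a+1$. The tunneling between them is governed by the gap between \emph{all} the bands above and \emph{all} the bands below, continued to every real $x$:
\begin{equation}
g(x)=\min_{p\ge b}\epsilon_p(x)-\max_{q\le a}\epsilon_q(x).
\label{gap}
\end{equation}
This function is concave and piecewise linear, and it equals $\epsilon_b-\epsilon_a$ on $[-1,1]$. It is not constant, so it vanishes on at least one side of that interval. Suppose that it vanishes at $x_+=\cosh y_+$, or at $x_-=-\cosh y_-$. As $x$ moves outward from $\pm1$ to $x_\pm$, the minimum in (\ref{gap}) is attained in turn by a chain of bands $b=p_0,p_1,\dots,p_r$, and the maximum by a chain $a=q_0,q_1,\dots,q_{r'}$. The gap is closed by the last members, $p=p_r$ and $q=q_{r'}$. To that side we assign the amplitude
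\begin{equation}
w_\pm=v_{pq}J_{pq}\prod_{i=1}^{r}\bigl(\pi v_{p_{i-1}p_i}Y_{p_{i-1}p_i}\bigr)
\prod_{i=1}^{r'}\bigl(-\pi v_{q_{i-1}q_i}Y_{q_{i-1}q_i}\bigr).
\label{w}
\end{equation}
There is thus one factor $J$ for the closing of the gap and one factor $Y$ for each exchange of bands at its edges. Apart from a factor which tends to a constant as $E\to0$, and which contains the product of the dipoles, $w_\pm$ equals
\begin{equation}
\rho_\pm=\delta_{ab}^{-(r+r'+1)/2}e^{-S_\pm/\omega_B},\qquad
S_\pm=\int_0^{y_\pm}g(\pm\cosh y)\,dy .
\label{rho}
\end{equation}
If $g$ does not vanish on one side, we put $w_\pm=\rho_\pm=0$ and $S_\pm=\infty$ there.

Our result is the following. \emph{Fix the band parameters, the dipoles $v_{mn}$ (of any size), and a number $\eta>0$. Let $\ell$ be a large integer such that, at the field where $\delta_{ab}=\ell$, every $\delta_{am}$ with $m\ne a,b$ is at least $\eta$ from the nearest integer. At this field evaluate}
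\begin{equation}
w=w_++(-1)^\ell w_-,\qquad \rho=\rho_++\rho_-,
\end{equation}
\emph{and put $\theta=\ell^{-1}\ln\ell$. Then for all fields with $|\delta_{ab}-\ell|\le\theta$ the offset between the ladders of bands $a$ and $b$ is}
\begin{equation}
\Omega/\omega_B=\bigl(D^2+4w^2\bigr)^{1/2}+O(\theta\rho).
\label{main}
\end{equation}
\emph{The detuning $D$ is a continuous function of the field, and}
\begin{equation}
D=\delta_{ab}-\ell+\omega_B(\gamma_b-\gamma_a)+O(\ell^{-2}),\qquad
\gamma_m=\sum_{n\ne m}{\rm sgn}(m-n)\frac{v_{mn}^2}{\sigma_{mn}} .
\label{D}
\end{equation}

The proof is given in Appendices~\ref{rules} and~\ref{split}. The condition on $\ell$ keeps a third ladder away from the crossing. If the ratios $\delta_{am}/\delta_{ab}$ are irrational, it excludes at most a fraction $2(N-2)\eta$ of the resonances. Since $D$ changes sign in the stated range of fields, the splitting at the avoided crossing is
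\begin{equation}
\Omega_{\min}=2\omega_B\bigl[\,|w_++(-1)^\ell w_-|+O(\theta\rho)\bigr].
\label{min}
\end{equation}
Generically $S_+\ne S_-$, and none of the dipoles on the side of smaller action is zero. That side then determines $\Omega_{\min}$ with a \emph{relative} error $O(\ln\ell/\ell)$.

How good, then, is the lowest order theory for two bands? There are no exchanges, and (\ref{min}) becomes
\begin{equation}
\Omega_{\min}=2\omega_B|R/d|\,J_\ell(\alpha)\,\bigl[1+O(\ln\ell/\ell)\bigr].
\label{two}
\end{equation}
For every fixed $R/d$, all the higher orders together therefore change the exponentially small splitting by a vanishing fraction. They do, however, move the resonance, through the ordinary second order Stark shift~\cite{shirley} in (\ref{D}). At the unshifted field $\delta_{ab}=\ell$, where (\ref{HZ}) was derived, we have instead
\begin{equation}
\Omega/\omega_B=2(R/d)^2(\ell^2-\alpha^2)^{-1/2}+O(\ell^{-2}),
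\end{equation}
which is not exponentially small at all. Equation (\ref{HZ}) is thus asymptotically exact for the minimum offset, but not for the offset at the nominal resonance.

We turn to the neglect of the other bands. Let $S_{mn}$ be the action of the pair $m,n$ taken alone,
\begin{equation}
S_{mn}=|\Delta_m-\Delta_n|\cosh^{-1}|x_{mn}|-\sigma_{mn}.
\end{equation}
Because $g\le\epsilon_b-\epsilon_a$, we always have $\min S_\pm\le S_{ab}$. In the generic case there are just two possibilities. If there is no exchange on the side of $x_{ab}$, and the opposite side has the larger action, then (\ref{two}) holds however strongly the other bands are coupled. Otherwise $\min S_\pm<S_{ab}$, and the true splitting exceeds the two-band value by the factor $\exp[(S_{ab}-\min S_\pm)/\omega_B]$, up to a power of $\ell$.

As an example, add to the model of Ref.~\onlinecite{hz} a higher band $c$ with $B_c=-W_c/2$ and $W_c>W_a$. This continues the usual alternation of signs. For $x<-1$ the gap is closed by $a$ and $b$. For $x>1$ band $c$ descends through $b$ and then meets $a$. Hence
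\begin{equation}
w=(-1)^\ell v_{ab}J_{ab}+\pi v_{ac}v_{bc}J_{ac}Y_{bc},\qquad
S_-=S_{ab},\qquad S_+=S_{ac}-S_{bc}.
\label{three}
\end{equation}
The second term requires $R_{ac}\ne0$, and so an asymmetric unit cell. It can be checked for $W_a=W_b=0$ by second order perturbation theory. The Green's function of the single tilted band $c$ then gives the coupling $\pi v_{ac}v_{bc}J_{ac}(Y_{bc}-J_{bc}\cot\pi\delta_{bc})$ between the degenerate rungs. The term in $J_{bc}$ is exponentially smaller than $Y_{bc}$ unless the third ladder is in resonance, so this agrees with (\ref{three}).

Now move band $c$ away, letting $\Delta_c\to\infty$ with $W_c/2\Delta_c=1/\cosh y_0$ fixed. The prefactor of the second term falls off as $1/\Delta_c$, but by (\ref{rho}) its action stays finite:
\begin{equation}
S_+\to(\Delta_b-\Delta_a)y_0+\tfrac12(W_a+W_b)\sinh y_0 .
\end{equation}
The direct action $S_-$, on the other hand, grows without bound as the two lower bands are narrowed. What decides the weak field splitting is therefore the ratio of the width of the third band to its distance, and distance alone does not justify neglecting it. For a narrow doublet with $\alpha/\ell=0.05$, a distant band has the smaller action once $W_c/2\Delta_c$ exceeds about $0.18$. For the value $\alpha/\ell=0.43$ of RJS the threshold is about $0.92$, so the two-band model is much safer there.

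Hone and Zhao also predicted that the tunneling, and with it the radiation, would disappear at the zeros of $J_\ell(\alpha)$. These zeros lie at $\alpha>\ell$, and (\ref{two}) shows that the ladders of two separated bands never cross at large $\ell$. With more bands the two terms of $w$ can cancel, and Appendix~\ref{cross} shows that this gives an exact degeneracy. \emph{Let the $B_m$ depend continuously on a parameter $\tau$ in a closed interval, throughout which our assumptions hold and the chains on both sides are unchanged. Suppose that all the dipoles in $w_+$ and $w_-$ are nonzero, and that $S_+-S_-$ has opposite signs at the two ends of the interval. Then for every sufficiently large admissible $\ell$ of one parity there are a value of $\tau$ and a field with $|\delta_{ab}-\ell|<\theta$ at which $\Omega=0$ exactly.}

This occurs in the example above. As $W_c$ increases from $W_a$ to the value at which bands $b$ and $c$ touch, $S_+$ decreases strictly from infinity to a limit that stays bounded as $W_a+W_b\to0$. For a narrow enough doublet there is then a unique width $W_c^*$ at which $S_+=S_-$. Since $Y_{bc}<0$, the ladders cross for all large admissible $\ell$ with $(-1)^\ell v_{ab}v_{bc}v_{ac}>0$, at widths that tend to $W_c^*$.

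Our estimates are asymptotic in $\ell$, and we have not evaluated their constants. They do not cover bands that cross at real $k$, resonances between bands that are not neighbors, or the meeting of three ladders. If a selection rule makes a dipole on the dominant side vanish, (\ref{min}) remains true but gives only an upper bound.

\appendix

\section{Proof of Three Transfer Rules}
\label{rules}

We need the large $\lambda$ behavior of a finite system
\begin{equation}
z'(s)=[\lambda\Lambda(s)+\Gamma(s)]\,z(s),\qquad 0\le s\le L .
\label{sys}
\end{equation}
Here $\Lambda$ is diagonal, $\Gamma$ has zero diagonal, and both are piecewise smooth and independent of $\lambda$. We call the entry of $\Lambda$ with the largest real part the leader. We subtract it from all the entries, which removes a scalar exponential from $z$. Then ${\rm Re}\,\Lambda_n\le0$, and Gronwall's inequality gives $\|z(s)\|\le C\|z(0)\|$. Below, $C$ and $\kappa$ denote positive constants, $\theta=\lambda^{-1}\ln\lambda$, ${\bf e}_n$ are the unit vectors, and $\|z(0)\|\le1$.

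\emph{Rule 1.} If $\Lambda_0=0$ and ${\rm Re}\,\Lambda_n\le-\kappa$ for all $n\ne0$, then $z(L)=z_0(0){\bf e}_0+O(1/\lambda)$.

\emph{Rule 2.} If the same holds except that ${\rm Re}\,\Lambda_1\le-\kappa(L-s)$, then $z_0(L)=z_0(0)+O(\theta)$, $z_n(L)=O(1/\lambda)$ for $n\ge2$, and
\begin{equation}
z_1(L)=z_0(0)\int_0^L\Gamma_{10}\exp\Bigl(\lambda\int_s^L\Lambda_1\Bigr)ds+O(\theta\lambda^{-1/2}).
\label{half}
\end{equation}

\emph{Rule 3.} Let $\Lambda$ be real and $\Gamma$ constant. Let the lead pass from entry 0 to entry 1 at one interior point, where the smooth function $\Lambda_1-\Lambda_0$ has slope $\sigma>0$. Let all other entries stay at least $\kappa$ below the leader. Then
\begin{equation}
z(L)=(2\pi/\lambda\sigma)^{1/2}\bigl[\Gamma_{10}z_0(0){\bf e}_1+O(\theta)\bigr].
\end{equation}

All three follow from the integral equations
\begin{equation}
z_n(s)=e^{\lambda\int_0^s\Lambda_n}z_n(0)+\int_0^se^{\lambda\int_{s'}^s\Lambda_n}(\Gamma z)_n(s')\,ds'.
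\label{duh}
\end{equation}
When ${\rm Re}\,\Lambda_n\le-\kappa$ these give $|z_n|\le C(e^{-\kappa\lambda s}+1/\lambda)$, whose integral is $O(1/\lambda)$. Since $z_0'=\sum_{n\ne0}\Gamma_{0n}z_n$, Rule 1 follows.

For Rule 2, the kernel for $n=1$ is at most $\exp\{-\kappa\lambda[(s-s')(L-s)+(s-s')^2/2]\}$, so that
\[
|z_1(s)|\le e^{-\kappa\lambda Ls/2}+C\min\{\lambda^{-1/2},[\lambda(L-s)]^{-1}\}.
\]
The integral of this bound is $O(\theta)$. Hence $z_0(s)=z_0(0)+O(\theta)$ and $(\Gamma z)_1=\Gamma_{10}z_0(0)+O(\theta+e^{-\kappa\lambda s})$. We insert this in (\ref{duh}) at $s=L$, where the kernel is at most $e^{-\kappa\lambda(L-s')^2/2}$, and obtain (\ref{half}).

For Rule 3 we use Rule 2 up to the crossing, and then measure $s$ from there. Now $\Lambda_1=0$ and $\Lambda_0\le-\kappa s$. Write
\[
z=z_0(0)\,e^{\lambda\int_0^s\Lambda_0}\,{\bf e}_0+h .
\]
The vector $h$ starts at size $O(\lambda^{-1/2})$, with $h_0(0)=0$. It obeys (\ref{sys}) with a source bounded by $Ce^{-\kappa\lambda s^2/2}$, whose integral is $O(\lambda^{-1/2})$. Thus $h=O(\lambda^{-1/2})$ throughout. Because $\Gamma_{00}=0$, Eq.~(\ref{duh}) gives
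\[
|h_0(s)|\le C\lambda^{-1/2}\min\{\lambda^{-1/2},(\lambda s)^{-1}\}.
\]
For $n\ge2$ it shows that both $\int|h_n|\,ds$ and the final value of $h_n$ are $O(\lambda^{-3/2})$. All components other than $z_1$ therefore end at size $O(\lambda^{-3/2})$, while $z_1$ increases by $\Gamma_{10}z_0(0)\int e^{\lambda\int_0^s\Lambda_0}ds+O(\theta\lambda^{-1/2})$. This integral and the one in (\ref{half}) are the two halves of one Laplace integral, whose value is $(2\pi/\lambda\sigma)^{1/2}[1+O(1/\lambda)]$. This proves Rule 3.

\section{Proof of the Splitting Formula}
\label{split}

We choose units with $\Delta_b-\Delta_a=1$ and put $\lambda=1/\omega_B$. Then $\lambda=\delta_{ab}=\ell+O(\theta)$. Replacing $\lambda$ by $\ell$ changes $w_\pm$ only by $O(\theta\rho_\pm)$, so we need not distinguish the two.

\emph{Motion along the real axis.} Multiply the amplitude at site $j$ by $e^{ijt}$ and sum over $j$. This turns ${\cal H}$ into $\omega_B[H(t)-i\partial_t]$, acting on $2\pi$-periodic functions, where
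\begin{equation}
H(t)=\lambda\,{\rm diag}\,\epsilon_m(\cos t)+V,\qquad V=(v_{mn}).
\end{equation}
Let $U(t)$ be the propagator of $i\dot\psi=H\psi$, with $U(0)=1$, and let $M=U(2\pi)$. As in Ref.~\onlinecite{hz}, $\nu\omega_B$ is an energy level exactly when $e^{-2\pi i\nu}$ is an eigenvalue of $M$.

The periodic unitary substitution $\psi\to e^K\psi$, with $K_{mn}=v_{mn}/[\lambda(\epsilon_n-\epsilon_m)]$, replaces $V$ by $\frac12[V,K]-i\dot K+O(\lambda^{-2})$. A second substitution, with a generator of order $\lambda^{-2}$, removes the off-diagonal part of this up to $O(\lambda^{-2})$. The diagonal part is $\sum_nv_{mn}^2/[\lambda(\epsilon_m-\epsilon_n)]$, whose average over $t$ is $\gamma_m/\lambda$. For real $|t|\le2\pi$ we therefore have
\begin{align}
U(t)&={\rm diag}\,e^{-i\lambda\int_0^t\epsilon_m}+O(1/\lambda),\label{ad1}\\
M&=Q\,{\rm diag}\bigl(e^{-2\pi i\nu_m}\bigr)Q^\dagger+O(\lambda^{-2}),\qquad \nu_m=\lambda\Delta_m+\gamma_m/\lambda,\label{ad2}
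\end{align}
with a unitary $Q=1+O(1/\lambda)$.

\emph{Filling the upper bands.} To isolate the tunneling across one gap we place a fermion in every band $p\ge b$. (Many-fermion versions of a multilevel problem are a familiar device in Landau--Zener theory~\cite{sinitsyn}.) Call this state $|F\rangle$, and let $|pq\rangle=f_q^\dagger f_p|F\rangle$ for $p\ge b$ and $q\le a$. On the space of $N-a$ fermions we use the Hamiltonian
\[
\hat H(t)=\sum_{m,n}H_{mn}(t)f_m^\dagger f_n-\lambda\sum_{p\ge b}\epsilon_p(\cos t).
\]
In the occupation basis its diagonal entry is zero for $|F\rangle$. For any other state it is $-\lambda\sum(\epsilon_p-\epsilon_q)$, summed over the particle-hole pairs. The off-diagonal part $\hat V$ has the elements
\begin{equation}
\langle pq|\hat V|F\rangle=v_{pq},\qquad
\langle pq'|\hat V|pq\rangle=v_{qq'},\qquad
\langle p'q|\hat V|pq\rangle=-v_{pp'} .
\label{signs}
\end{equation}
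For $n=0,1,2$ let $\Psi_n(t)$ be the solution of $i\dot\Psi=\hat H\Psi$ that equals $|F\rangle$ at $t_n=(n-\frac12)\pi-iZ$. The depth $Z$ is a large constant, chosen below. Each $\Psi_n$ is a Slater determinant and an entire function of $t$, and $\Psi_2(t)=\Psi_0(t-2\pi)$.

\emph{Paths on which $|F\rangle$ leads.} Along a path $t(s)$ the equation for $\Psi$ has the form (\ref{sys}). The state $|F\rangle$ is the leader if every pair $p\ge b$, $q\le a$ has a positive rate ${\rm Im}[(\epsilon_p-\epsilon_q)\,dt/ds]$. Such paths are called dissipative~\cite{jkp,joye}, and in our problem they can be written down.

Take an end point $t_*=k_0-iy_*$, with $k_0=0$ or $\pi$, $y_*\ge0$ and $g(\cos t_*)\ge0$. We reach it from each of the two points $t_n=k_0\mp\pi/2-iZ$. The last part of the path is a short straight segment in the direction $\zeta=\pm1+i/2$. A pair with $\epsilon_p>\epsilon_q$ at $t_*$ has a rate close to $(\epsilon_p-\epsilon_q)/2$ on it. If $g(\cos t_*)=0$, exactly one pair is degenerate at $t_*$. For that pair
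\begin{equation}
\epsilon_p-\epsilon_q=-i\sigma_{pq}(t-t_*)+O[(t-t_*)^2],
\label{lin}
\end{equation}
so its rate at $t=t_*-s\zeta$ is $\frac34\sigma_{pq}s+O(s^2)$.

To join $t_n$ to the start of this segment we use the coordinates $y={\rm Im}\,t$ and $u={\rm Im}\sin t$. They map the half strip $(n-1)\pi<{\rm Re}\,t<n\pi$, $y<0$, smoothly and one to one onto the region $|u|<|\sinh y|$, and they send $t_n$ to $(y,u)=(-Z,0)$. We take the straight line in these coordinates. It stays in the region, since $|u|$ and $y$ both increase along it. For large $Z$ its slope $x=du/dy$ satisfies $|x|\le1$. The rate of a pair, per unit of $y$, is
\[
(\Delta_p-\Delta_q)+(B_p-B_q)\,du/dy=\epsilon_p(x)-\epsilon_q(x)>0 .
\]
Rule 1 therefore applies to the whole path if $g(\cos t_*)>0$. Rule 2 applies if $g(\cos t_*)=0$, with $|pq\rangle$ as entry 1. We use only finitely many end points, so one $Z$ serves for all of them. Taking $y_*=0$ and using (\ref{ad1}), we find in particular
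\begin{equation}
\Psi_n(0)=|F\rangle+O(1/\lambda),\qquad n=0,1,2.
\label{near}
\end{equation}

\emph{The mismatch between the solutions.} The exponentially small differences between the directions of the $\Psi_n$ are measured by the antisymmetric tensor products
\[
\xi_+=\Psi_1\wedge\Psi_0,\qquad \xi_-=\Psi_2\wedge\Psi_1 .
\]
We evaluate $\xi_+$ on the line ${\rm Re}\,t=k_0=0$ and $\xi_-$ on the line ${\rm Re}\,t=k_0=\pi$. Suppose first that the gap closes on the side in question, and take $y_*=y_\pm$. By Rule 2 the $|pq\rangle$ components of the left and right solutions at $t_*$ differ by
\begin{equation}
-iv_{pq}\int\exp\Bigl[i\lambda\int_t^{t_*}(\epsilon_p-\epsilon_q)\Bigr]dt+O(\theta\lambda^{-1/2}),
\end{equation}
where the integral runs from the left starting point through $t_*$ to the right one. The modulus of the integrand is largest at $t_*$, and by (\ref{lin}) the exponent there is $-\lambda\sigma_{pq}(t-t_*)^2/2$ to second order. The saddle point method gives the value $G_{pq}[1+O(1/\lambda)]$, where
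\[
G_{mn}=(2\pi/\lambda\sigma_{mn})^{1/2}.
\]
Thus $\xi_\pm(t_*)$ has the component $-iG_{pq}[v_{pq}+O(\theta)]$ along $|F\rangle\wedge|pq\rangle$. Its other components are $O(1/\lambda)$.

We now carry $\xi_\pm$ straight up to the real axis. It too obeys an equation of the form (\ref{sys}). Here $\Lambda$ is real, each entry being the sum of two diagonal entries of $\hat H/\lambda$, and $\Gamma=\hat V\otimes1+1\otimes\hat V$. The leader is the product of $|F\rangle$ with the particle-hole state formed from the two edges of the gap, and its entry is $-g(\cos t)$. It is strictly ahead of all other entries, even at $t_*$, except at the exchanges. Since the $x_{mn}$ are distinct, exactly two entries tie at each exchange. If bands $m$ and $n$ are exchanged, the difference of these entries has slope $\sigma_{mn}$.

We apply Rule 1 on a first short segment, which reduces the other components to $O(\lambda^{-3/2})$ relative to the exponential removed. We then apply Rule 3 once for each exchange. By (\ref{signs}) an exchange contributes $-v_{mn}G_{mn}$ at the upper edge and $+v_{mn}G_{mn}$ at the lower edge. The exponentials removed along the way multiply to $e^{-\lambda S_\pm}$.

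The product of these factors can be expressed through Bessel functions. Since two lines cross only once, the integrand in (\ref{rho}) telescopes, and
\[
S_\pm=S_{pq}-\sum_{i=1}^{r}S_{p_{i-1}p_i}-\sum_{i=1}^{r'}S_{q_{i-1}q_i}.
\]
Debye's expansions~\cite{dlmf} state that, up to factors $1+O(1/\lambda)$,
\[
2\pi J_{mn}=G_{mn}e^{-\lambda S_{mn}},\qquad -\pi Y_{mn}=G_{mn}e^{\lambda S_{mn}} .
\]
These relations confirm the size (\ref{rho}) of $w_\pm$, and they give
\begin{equation}
\xi_\pm(k_0)=-2\pi i\,w_\pm\,|F\rangle\wedge|ba\rangle+O(\theta\rho).
\label{xi}
\end{equation}

If the gap does not close on one side, concavity keeps $g$ bounded away from zero there. We then choose $y_*$ so large that $\int_0^{y_*}g(\pm\cosh y)\,dy$ exceeds the action of the other side. Rule 1 gives $\xi_\pm(t_*)=O(1)$, and Gronwall's inequality along the vertical line gives (\ref{xi}) with $w_\pm=0$.

\emph{The eigenvalues of $M$.} We bring $\xi_-$ from $t=\pi$ back to $t=0$. By (\ref{ad1}) its leading term acquires the factor $e^{-i\pi\lambda}=(-1)^\ell+O(\theta)$. At $t=0$ write $\Psi_n=\mu_n\Psi_1+\chi_n$ for $n=0,2$, with $\chi_n$ orthogonal to $\Psi_1$. By (\ref{near}), $\mu_n=1+O(1/\lambda)$. We have $\xi_+=\Psi_1\wedge\chi_0$ and $\xi_-=-\Psi_1\wedge\chi_2$, so contracting with $\Psi_1$ determines $\chi_0$ and $\chi_2$ from (\ref{xi}). Eliminating $\Psi_1$ then gives
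\begin{equation}
\Psi_0(0)=(\mu_0/\mu_2)\Psi_2(0)-2\pi i\,w\,|ba\rangle+O(\theta\rho).
\label{mis}
\end{equation}

Let ${\cal P}\subset{\mathbb C}^N$ be the space of orbitals occupied in $\Psi_2(0)$. It lies within $O(1/\lambda)$ of the span of the ${\bf e}_p$ with $p\ge b$. Since $\Psi_0(0)=\Psi_2(2\pi)$, the orbitals occupied in $\Psi_0(0)$ span $M{\cal P}$. This space is the graph of a linear map $X:{\cal P}\to{\cal P}^\perp$. The matrix elements of $X$ are the amplitudes in $\Psi_0(0)$ of the single particle-hole excitations of $\Psi_2(0)$, divided by the amplitude of $\Psi_2(0)$ itself. By (\ref{mis}), $X=-2\pi iw\,{\bf e}_a{\bf e}_b^\dagger+O(\theta\rho)$.

The direct rotation that takes ${\cal P}$ to $M{\cal P}$ is $e^A$, with the anti-Hermitian generator $A=X-X^\dagger+O(\rho^3)$. Hence
\begin{equation}
M=e^AM_0,\qquad A=-2\pi iw\,({\bf e}_a{\bf e}_b^\dagger+{\bf e}_b{\bf e}_a^\dagger)+O(\theta\rho),
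\label{fact}
\end{equation}
where $M_0$ is unitary and leaves both ${\cal P}$ and ${\cal P}^\perp$ invariant.

Now $M_0=M+O(\rho)$ satisfies (\ref{ad2}). By the condition on $\ell$, each of its two blocks has just one eigenvalue near $e^{-2\pi i\nu_a}$, and the remaining eigenvalues stay a fixed distance away. The corresponding unit eigenvectors are ${\bf u}_b={\bf e}_b+O(1/\lambda)$ in ${\cal P}$ and ${\bf u}_a={\bf e}_a+O(1/\lambda)$ in ${\cal P}^\perp$. An expectation value in a diagonal matrix is stationary at the basis vectors, so (\ref{ad2}) gives
\[
{\bf u}_m^\dagger M_0{\bf u}_m=e^{-2\pi i\tilde\nu_m},\qquad \tilde\nu_m=\nu_m+O(\lambda^{-2}),\qquad m=a,b.
\]
We define $D=\tilde\nu_b-\tilde\nu_a-\ell$. It depends continuously on the field and the band parameters, it satisfies (\ref{D}), and it is $O(\theta)$.

Finally we treat $e^A$ as a perturbation of this isolated pair of eigenvalues. The invariant plane of $M$ has an orthonormal basis within $O(\rho)$ of ${\bf u}_b,{\bf u}_a$. In this basis $M$ equals the $2\times2$ block of (\ref{fact}), up to $O(\rho^2)$. On taking the logarithm, the commutators of the two exponents contribute $O(\rho|D|)=O(\theta\rho)$. The traceless part of $(i/2\pi)\ln M$ on the plane is therefore
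\begin{equation}
\begin{pmatrix}D/2&w\\ w&-D/2\end{pmatrix}+O(\theta\rho).
\label{eff}
\end{equation}
The difference of its eigenvalues is $\Omega/\omega_B$, which proves (\ref{main}). All the constants above are uniform on compact sets of parameters on which our assumptions hold and the chains do not change.

\section{Proof of Exact Ladder Crossings}
\label{cross}

Since $H(t)$ is real and symmetric and $H(2\pi-t)=H(t)$, the unitary matrix $M$ is symmetric. Its spectral projections are therefore real. Project ${\bf e}_b$ and ${\bf e}_a$ on the invariant plane of Appendix~\ref{split} and orthonormalize them. This gives a real basis, continuous in $\lambda$ and $\tau$, which differs by $O(1/\lambda)$ from the basis used in (\ref{eff}). In it the traceless part of $(i/2\pi)\ln M$ is real and symmetric, with a diagonal element $h_1$ and an off-diagonal element $h_2$ that satisfy
\begin{equation}
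(h_1,h_2)=(D/2,\,w)+O(\theta\rho+|D|/\lambda).
\label{vec}
\end{equation}
The ladders cross exactly when $h_1=h_2=0$.

Consider the rectangle formed by $|\lambda-\ell|\le\theta$ and the given interval of $\tau$. On the sides $\lambda=\ell\pm\theta$, Eq.~(\ref{D}) gives $\pm D\ge\theta/2$, while $\rho$ is exponentially small. The signs of $w_+$ and $w_-$ do not depend on $\tau$ or $\ell$, so $w_+$ and $(-1)^\ell w_-$ have opposite signs for one parity of $\ell$. One of them dominates exponentially at one end of the interval of $\tau$, and the other at the other end. For that parity $w$ thus has opposite signs on the two remaining sides, and $|w|\ge\kappa\rho$ there.

It follows that $(D/2,w)$ winds once around the origin as we go around the rectangle. For large $\ell$ the error in (\ref{vec}) is smaller than the length of this vector everywhere on the boundary. Hence $(h_1,h_2)$ also winds once, and it must vanish at an interior point. At that point $\Omega=0$.

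\end{document}
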